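# A short proof of Kleber's classification of embeddings of Schur functions into types B/C/D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleber classified the ring homomorphisms that send each Schur function to a nonnegative combination of universal symplectic characters with the same highest weight. We give a short proof that uses no determinants. Positivity and one case of the Pieri rule force such a homomorphism to act on the generating series of the complete symmetric functions by $H(t)\mapsto p(t)H(\varphi(t))$. Three coefficients then show that $\varphi(t)=t$. The proof also gives a stronger theorem: the highest-weight hypothesis is needed for only two partitions, and the parity and integrality hypotheses for only one coefficient each.

## 1. Introduction

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q$ or $\mathbb R$, with the notation of [Mac]. Homomorphisms are unital and linear over the ground field. Let $\{sp_\lambda\}$ be the basis of universal symplectic characters of Koike and Terada [KT].

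For a formal power series $p(t)$ with $p(0)=1$, put
$$
K(x)=\prod_{i<j}\frac1{1-x_ix_j},\qquad \kappa_p(x)=K(x)\prod_i p(x_i).
$$
Call $p$ *$\kappa$-positive* if all Schur coefficients of $\kappa_p$ are nonnegative. Let $f_p:\Lambda\to\Lambda$ be the linear map that skews by $\kappa_p$ and then replaces each $s_\mu$ by $sp_\mu$:
$$
f_p(s_\lambda)=\sum_\mu\langle s_\lambda,\kappa_p s_\mu\rangle\, sp_\mu .
$$
Write $\mu\le\lambda$ if $\mu_1+\dots+\mu_k\le\lambda_1+\dots+\lambda_k$ for all $k$. The two partitions need not have the same size.

**Theorem 1** (Kleber [Kl, Theorem 2.3]). *Let $f:\Lambda\to\Lambda$ be a ring homomorphism such that, for every $\lambda$,*
$$
f(s_\lambda)=sp_\lambda+\sum_{\mu<\lambda}m_{\lambda\mu}\,sp_\mu .
$$

*(a) If all $m_{\lambda\mu}\ge0$, then $f=f_p$ for some $\kappa$-positive $p$.*

*(b) If in addition all $m_{\lambda\mu}$ are integers, and $m_{\lambda\mu}=0$ unless $|\lambda|\equiv|\mu| \pmod 2$, then $p=1$ or $p=1/(1-t^2)$.*

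### Previous work

The only earlier proof I know is Kleber's. Chari and Kleber [CK, Theorem 1.4] restate part (b) in terms of representations, and Shimozono and Zabrocki [SZ, §4] discuss the result. Both refer to [Kl] for the proof.

Kleber first shows that each $f_p$ is a homomorphism, and establishes a duality $p(t)\leftrightarrow 1/((1-t^2)p(-t))$. He then inducts on $|\lambda|-|\mu|$, comparing $f$ at each stage with a suitable $f_p$. The induction step extracts coefficients from two Jacobi–Trudi determinants of unbounded size. One requires a signed enumeration of compositions and a binomial identity. The other requires an analysis of cofactors as skew Schur functions.

### What is new

We replace that induction by a closed formula for all the $m_{\lambda\mu}$ at once, equation (6) below. The two determinant calculations, the duality and the preliminary construction of $f_p$ are no longer needed. The argument proves the following stronger statement.

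**Theorem 2.** *Let $f:\Lambda\to\Lambda$ be a ring homomorphism, and write $f(s_\lambda)=\sum_\mu m_{\lambda\mu}\,sp_\mu$. Assume that all $m_{\lambda\mu}\ge0$, that $f(e_1)-e_1$ is a constant, and that $f(e_2)-e_2$ has degree at most $1$.*

*(a) Then $f=f_p$ for some $\kappa$-positive $p$.*

*(b) If in addition $m_{(1),\emptyset}=0$ and $m_{(2),\emptyset}\in\mathbb Z$, then $p=1$ or $p=1/(1-t^2)$.*

Theorem 1 follows at once. Indeed, $sp_{(1)}=e_1$ and $sp_{(1,1)}=e_2-1$. The only partition below $(1)$ is $\emptyset$, and the only partitions below $(1,1)$ are $(1)$ and $\emptyset$. So the hypotheses of Theorem 1 imply those of Theorem 2.

Three ingredients are adapted from [Kl]. A two-row Schur function is used to force a negative coefficient in Proposition 3.2 there, and a growing rectangle is used in Proposition 3.3. The case $\varphi(t)=t$ of our Cauchy identity calculation is the proof of Theorem 2.1 there, a special case of which Kleber credits to Stanley. No result of [Kl] is assumed.

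## 2. Classical facts

Put $H(t)=\sum_{n\ge0}h_nt^n$ and $E(t)=\sum_{n\ge0}e_nt^n$, so that $H(t)E(-t)=1$. The variables $t,x_1,x_2,\dots$ are independent of those of $\Lambda$. A homomorphism $f$ acts coefficientwise on series in these variables with coefficients in $\Lambda$.

Besides the Pieri rule [Mac, I.5], part (a) uses only the identities of Cauchy and Littlewood ([Mac, I.4], [Li], [KT]):
$$
\sum_\lambda s_\lambda(x)\,s_\lambda\;=\;\prod_iH(x_i)\;=\;K(x)\sum_\mu s_\mu(x)\,sp_\mu . \tag{1}
$$
The second equality may be taken as the definition of $sp_\mu$.

By (1), $s_\lambda=\sum_\mu\langle s_\lambda,Ks_\mu\rangle\,sp_\mu$. The series $K$ has constant term $1$, and by the Pieri rule a multiple of $s_\mu$ involves only $s_\lambda$ with $\lambda\supseteq\mu$. Hence
$$
s_\lambda=sp_\lambda+\bigl(\text{a linear combination of the } sp_\mu \text{ with } \mu\subsetneq\lambda\bigr). \tag{2}
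$$
In particular, the Schur coefficients and the $sp$-coefficients of any element of $\Lambda$ agree in its top degree.

Part (b) also uses Littlewood's sums [Mac, I.5, Ex. 5] and the Schur expansion of a power sum [Mac, I.3, Ex. 11]:
$$
\kappa_1=\sum_{\text{all columns of }\lambda\text{ even}}s_\lambda(x),\qquad
\kappa_{1/(1-t^2)}=\sum_{\text{all rows of }\lambda\text{ even}}s_\lambda(x), \tag{3}
$$
$$
\sum_i x_i^n=\sum_{j=0}^{n-1}(-1)^j s_{(n-j,1^j)}(x). \tag{4}
$$

## 3. Proof of Theorem 2

### Step 1. Rows go to rows and columns go to columns

*Claim. Each $f(h_n)$ is a linear combination of the $h_k$, and each $f(e_n)$ is a linear combination of the $e_k$, where $k\ge0$.*

Let $V_r$ be the span of the $s_\lambda$ with at most $r$ rows. By (2), it is also the span of the $sp_\lambda$ with at most $r$ rows. The Pieri rule gives $V_1V_1\subseteq V_2$.

We show by induction that $f(h_n)\in V_1$. For $n\le2$ this follows from the hypotheses, because $h_1=e_1$ and $h_2=e_1^2-e_2$. Let $n\ge3$, and write
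$$
f(h_n)=u+v,\qquad u\in V_1,\qquad v=\sum_{\ell(\nu)\ge2}m_{(n),\nu}\,sp_\nu .
$$
Apply $f$ to the Pieri identity $s_{(n-1,2)}+h_1h_n=h_2h_{n-1}$. By the induction hypothesis,
$$
w:=f(s_{(n-1,2)})+f(h_1)\,v\;=\;f(h_2)f(h_{n-1})-f(h_1)\,u\;\in\;V_2 .
$$

Suppose $v\ne0$. Its top-degree part is Schur-positive and contains some $s_\nu$ with $\ell(\nu)\ge2$. Let $\rho$ be $\nu$ with a new row of length $1$ appended. The top-degree part of $f(h_1)v$ is $h_1$ times that of $v$, so it contains $s_\rho$ with positive coefficient. Therefore $sp_\rho$ has positive coefficient in $f(h_1)v$. Its coefficient in $f(s_{(n-1,2)})$ is nonnegative, so it occurs in $w$. But $\rho$ has at least three rows, contradicting $w\in V_2$. Hence $v=0$.

The hypotheses, the Pieri rule and (2) are all symmetric in rows and columns. The same argument with every diagram transposed proves the claim for $f(e_n)$.

### Step 2. The map $f$ is a substitution

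By Step 1 there are scalar power series $A_k(t)$ and $B_k(t)$ with
$$
f(H(t))=\sum_{k\ge0}A_k(t)\,h_k,\qquad f(E(-t))=\sum_{k\ge0}B_k(t)\,e_k .
$$
The product of these two series is $1$. Evaluate the symmetric functions at a single variable $y$, so that $h_k=y^k$, $e_1=y$, and $e_k=0$ for $k\ge2$. This gives
$$
\sum_{k\ge0}A_k(t)\,y^k=\frac1{B_0(t)+B_1(t)\,y}.
$$
Thus $A_k=p\,\varphi^k$, where $p=1/B_0$ and $\varphi=-B_1/B_0$. Since $f(1)=1$ and $f(e_1)-e_1$ is constant, we have $B_0=1+O(t)$ and $B_1=-t+O(t^2)$. Therefore
$$
f(H(t))=p(t)\,H(\varphi(t)),\qquad p(0)=1,\qquad \varphi(t)=t+O(t^2). \tag{5}
$$

Put $M_\mu(x)=\sum_\lambda m_{\lambda\mu}s_\lambda(x)$, and write $\varphi(x)=(\varphi(x_1),\varphi(x_2),\dots)$. Apply $f$ to the first equality in (1), and then use the second with $\varphi(x)$ in place of $x$:
$$
\sum_\mu M_\mu(x)\,sp_\mu=\prod_i p(x_i)H(\varphi(x_i))
=\Bigl(\prod_i p(x_i)\Bigr)K(\varphi(x))\sum_\mu s_\mu(\varphi(x))\,sp_\mu .
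$$
Comparing coefficients of $sp_\mu$ gives
$$
M_\mu(x)=M_\emptyset(x)\,s_\mu(\varphi(x)),\qquad M_\emptyset(x)=K(\varphi(x))\prod_i p(x_i). \tag{6}
$$
Note that $M_\emptyset$ has constant term $1$.

### Step 3. Positivity forces $\varphi(t)=t$

Suppose instead that $\varphi(t)=t(1+ct^d+\cdots)$ with $c\ne0$ and $d\ge1$. Here and below, dots denote terms of higher degree. Let $n\ge1$ be arbitrary.

First use only two variables $x_1,x_2$. The $s_\lambda(x_1,x_2)$ with $\ell(\lambda)\le2$ are linearly independent, and $s_{(a+n,b+n)}=(x_1x_2)^ns_{(a,b)}$. For $\mu=(n,n)$, equation (6) therefore reads
$$
M_{(n,n)}=M_\emptyset\,\varphi(x_1)^n\varphi(x_2)^n
=(x_1x_2)^n\,M_\emptyset\,\bigl(1+nc\,(x_1^d+x_2^d)+\cdots\bigr).
$$
The sum $x_1^d+x_2^d$ equals $s_{(1)}$ if $d=1$, and $s_{(d)}-s_{(d-1,1)}$ if $d\ge2$. Taking terms of degree $2n+d$, we obtain
$$
m_{(n+d,\,n),\,(n,n)}=m_{(d),\emptyset}+nc, \tag{7}
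$$
$$
m_{(n+d-1,\,n+1),\,(n,n)}=m_{(d-1,1),\emptyset}-nc\qquad\text{if } d\ge2. \tag{8}
$$

If $d=1$, return to infinitely many variables and take $\mu=(1^n)$. Then
$$
\begin{aligned}
e_n(\varphi(x))&=\sum_{i_1<\dots<i_n}x_{i_1}\cdots x_{i_n}\bigl(1+c(x_{i_1}+\dots+x_{i_n})+\cdots\bigr)\\
&=e_n(x)+c\,\bigl(e_1(x)e_n(x)-(n+1)e_{n+1}(x)\bigr)+\cdots .
\end{aligned}
$$
Multiply by $M_\emptyset=1+m_{(1),\emptyset}\,e_1(x)+\cdots$ and use $e_1e_n=s_{(2,1^{n-1})}+s_{(1^{n+1})}$. The coefficient of $s_{(1^{n+1})}$ is
$$
m_{(1^{n+1}),\,(1^n)}=m_{(1),\emptyset}-nc\qquad\text{if } d=1. \tag{9}
$$

The left sides of (7), (8) and (9) are nonnegative for every $n$. Letting $n\to\infty$, we get $c\ge0$ from (7), and $c\le0$ from (8) or (9). This contradicts $c\neq0$, so $\varphi(t)=t$.

Now (6) says that $M_\mu=\kappa_ps_\mu$. In other words, $m_{\lambda\mu}=\langle s_\lambda,\kappa_ps_\mu\rangle$, so $f=f_p$. Also $\kappa_p=M_\emptyset$ is Schur-positive. This proves (a).

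### Step 4. The two solutions

Setting $x=(t,0,0,\dots)$ in $\kappa_p=M_\emptyset$ gives $p(t)=\sum_{n\ge0}m_{(n),\emptyset}\,t^n$. Under the hypotheses of (b), we thus have $p=1+at^2+\cdots$ with $a\in\mathbb Z$. The degree-two part of $\kappa_p$ is
$$
a\sum_ix_i^2+\sum_{i<j}x_ix_j=a\,s_{(2)}+(1-a)\,s_{(1,1)},
$$
so $a\in\{0,1\}$. Put $q=1/(1-at^2)$, which is $1$ or $1/(1-t^2)$.

Suppose $p\ne q$. Then $p/q=1+bt^n+\cdots$ with $b\ne0$ and $n\ge3$. Since $\kappa_p=\kappa_q\prod_i(1+bx_i^n+\cdots)$, the degree-$n$ part of $\kappa_p-\kappa_q$ is $b\sum_ix_i^n$.

Each of the shapes $(n-1,1)$ and $(n-2,1,1)$ has both an odd row and an odd column. By (3), neither occurs in $\kappa_q$. By (4), their coefficients in $\kappa_p$ are then $-b$ and $b$. One of these is negative, a contradiction. Hence $p=q$, which proves (b). ∎

## 4. Complements

The following remarks are not needed for the proof.

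**Existence.** Let $p(0)=1$. Since the $h_n$ with $n\geq1$ generate $\Lambda$ freely, $H(t)\mapsto p(t)H(t)$ defines a ring automorphism. The passage from (5) to (6) does not use positivity, and with $\varphi(t)=t$ it shows that this automorphism is $f_p$.

The coefficient $\langle s_\lambda,\kappa_ps_\mu\rangle$ equals $1$ for $\mu=\lambda$ and vanishes unless $\mu\subseteq\lambda$. It is nonnegative when $p$ is $\kappa$-positive, because products of Schur functions are Schur-positive. So every $\kappa$-positive $p$ occurs in Theorem 1(a). The two series in (3) have nonnegative integer Schur coefficients and only terms of even degree, so both possibilities in Theorem 1(b) occur.

**Other bases.** Steps 1–3 use only that $K$ is a symmetric series with constant term $1$. Thus Theorem 2(a) holds for every such $K$, with the basis defined by (1) in place of $\{sp_\mu\}$. Taking $K=\prod_{i\le j}(1-x_ix_j)^{-1}$ gives the version for universal orthogonal characters. Taking $K=1$ gives the version for Schur functions themselves.

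**The hypothesis on $e_2$ cannot be dropped.** The homomorphism $h_n\mapsto h_1^n$ fixes $e_1$ and kills every $s_\lambda$ with more than one row. Each $h_1^n$ is Schur-positive, and hence $sp$-positive by (1) and (3). So all $m_{\lambda\mu}$ are nonnegative. But this map is not injective, so it is not any $f_p$.

## References

[CK] V. Chari and M. Kleber, *Symmetric functions and representations of quantum affine algebras*, Contemp. Math. **297** (2002), 27–45; arXiv:math/0011161.

[Kl] M. Kleber, *Embeddings of Schur functions into types B/C/D*, J. Algebra **247** (2002), 452–466; arXiv:math/0009199.

[KT] K. Koike and I. Terada, *Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$*, J. Algebra **107** (1987), 466–511.

[Li] D. E. Littlewood, *The Theory of Group Characters and Matrix Representations of Groups*, 2nd ed., Oxford University Press, 1950.

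[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[SZ] M. Shimozono and M. Zabrocki, *Deformed universal characters for classical and affine algebras*, J. Algebra **299** (2006), 33–61; arXiv:math/0404288.

Theorem and section numbers in [CK], [Kl] and [SZ] refer to the arXiv versions.
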